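\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wave}{e^{it\sqrt{-\Delta}}}

\title[Divergence sets for the wave equation]{A short proof of divergence set bounds for the wave equation in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A short proof is given of the theorem of Du, Harris, and Li on the Hausdorff dimension of the divergence set for the wave equation in $\R^{n+1}$, $n \geq 4$. It uses cone decoupling, the multilinear Kakeya inequality, and a greedy deletion of heavy planks, and needs neither polynomial partitioning nor wave packets. The resulting bound is stronger. In particular, when $n=4$ the conjectured dimension $6-4s$ is obtained for $1/2 < s \leq 2/3$, where previously it was known for $1/2 < s \leq 11/20$.
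\end{abstract}
\maketitle

\section{Introduction}

For $f$ in the Sobolev space $H^s(\R^n)$, consider the half-wave
\[ \wave f(x) = \int_{\R^n} e^{2\pi i (\langle x, \xi \rangle + t|\xi|)} \widehat{f}(\xi) \, d\xi. \]
Its pointwise values are defined by the series $\sum_{j \geq 0} \wave f_j(x)$, where $f = \sum_{j \geq 0} f_j$ is the Littlewood--Paley decomposition. A point $x$ lies in the \emph{divergence set} of $f$ unless this series converges for all small $|t|$ and its sum is continuous at $t=0$. Let $\mathcal{D}_n(s)$ be the supremum, over $f \in H^s$, of the Hausdorff dimension of the divergence set.

If $u$ solves $u_{tt} = \Delta u$ with data $(u_0,u_1) \in H^s \times H^{s-1}$, then each of $u$ and $(1-\Delta)^{-1/2} \partial_t u$ is, up to a smooth function, the sum of a forward and a backward half-wave with data in $H^s$. Both therefore tend to their initial values outside a set of dimension at most $\mathcal{D}_n(s)$.\footnote{In \cite{DHL} the problem is phrased for the pair $(u, \partial_t u)$ and then identified with the half-wave problem of \cite{BBCR,HKL}, which is the one treated there and here. Since $u_1$ need not be a function when $s<1$, convergence of the velocity has to be understood after smoothing by one derivative, as above.}

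The divergence set has Lebesgue measure zero when $s > 1/2$ \cite{cowling}, and it is empty when $s > n/2$. Barcel\'o, Bennett, Carbery, and Rogers \cite{BBCR} determined $\mathcal{D}_2(s)$. Their conjecture for $n \geq 3$, as recorded in \cite[Conjecture~1.1]{HKL}, is that
\[ \mathcal{D}_n(s) = \begin{cases} n+2-4s & 1/2 < s \leq 1 \\ n-2s & 1 < s \leq n/2. \end{cases} \]
Ham, Ko, and Lee \cite{HKL} settled the case $n=3$. For $n \geq 4$ and $1/2 < s < n/4$, they deduced the bound $\mathcal{D}_n(s) \leq n - \frac{(2s-1)(n-1)}{n-2}$ from an estimate of Harris \cite{harris}. This was recently improved as follows.

\begin{theorem}[Du, Harris, and Li {\cite[Theorem~1.1]{DHL}}] \label{DHLtheorem} For $n \geq 4$,
\[ \mathcal{D}_n(s) \leq
\begin{cases}
n - \frac{(2s-1)(n-2)}{n - 3} & \frac{1}{2} < s \leq \frac{4n-5}{2(3n-2)} \\[2pt]
n - \frac{2n(n - 1)(2s-1) +1}{2n^2 - 4n + 1} &  \frac{4n-5}{2(3n-2)} < s \leq  \frac{2n-3}{2(n - 1)}  \\[2pt]
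n - \frac{n(n - 1)(n - 3)(2s-1) - 1}{n^3 - 5n^2 + 6n - 1} & \frac{2n-3}{2(n - 1)} < s \leq \frac{n^3-3n^2+4n-3}{4n(n-2)} \\[2pt]
n - \frac{2n(2s-1) + 1}{2(n - 1)} & \frac{n^3-3n^2+4n-3}{4n(n-2)} < s < \frac{n}{4}.
\end{cases} \]
Moreover, $\mathcal{D}_4(s) = 6-4s$ for $1/2 < s \leq 11/20$.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem~\ref{DHLtheorem}. The argument yields the following stronger statement.

\begin{theorem} \label{maintheorem} Let $n \geq 4$, let $k = \lceil n/2 \rceil$, and let $1/2 < s < n/4$. Then
\begin{equation} \label{mainbound} \mathcal{D}_n(s) \leq \max\left\{ n - \frac{k(2s-1)}{k-1}, \ (n+1)\left( 1 - \frac{2s}{n} \right) \right\}. \end{equation}
Moreover, $\mathcal{D}_4(s) = 6-4s$ for $1/2 < s \leq 2/3$.
\end{theorem}

Section~\ref{reduction} reduces both theorems to a weighted $L^2$ inequality, which is proved in Section~\ref{weighted} after the preliminaries of Section~\ref{preliminaries}. Section~\ref{lower} contains the example needed for the equality when $n=4$.

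\subsection{Comments on the proof} The proof in \cite{DHL} rests on a weighted broad restriction estimate, established by polynomial partitioning in the manner of \cite{guth2,ouwang}. It requires Wongkew's theorem, transverse equidistribution, a narrow refined decoupling theorem, and a multilinear refined Strichartz inequality. None of these is used here. The only substantial results quoted are Theorems~\ref{decoupling} and~\ref{kakeya}.

The idea is to run the broad--narrow dichotomy of Bourgain and Guth \cite{BG} on the measure, independently of the function. An $\alpha$-dimensional measure gives mass $\lesssim \rho \cdot (r\rho)^{\alpha}$ to an $r \times r\rho \times \dotsb \times r\rho \times r\rho^2$ plank, and the factor $\rho$ is what limits the usual induction on scales. Lemma~\ref{deletion} shows that, after deleting heavy planks, this factor can be reduced to $\rho^{(n-m)/(m+1)}$. At each point, the deleted directions lie near boundedly many $m$-dimensional subspaces, so they can be handled by decoupling for the cone in $\R^m$. The other directions are estimated one at a time, against the improved measure, with $m+1$ in place of $m$. This second step is lossy, but it can occur at most $n$ times, because decoupling applies to all directions once $m=n+1$.

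Much of the framework is borrowed. The decouple-and-rescale step is that of Du and Zhang \cite{duzhang}, adapted to the cone by Harris \cite{harris}, and Lemma~\ref{narrow} is a form of the narrow decoupling inequality in \cite{harris}. Counting cubes of the intermediate scale by multilinear Kakeya comes from the multilinear refined Strichartz inequality of \cite{DGLZ}; see \cite{kim,wang} for recent weighted estimates based on this count. Allowing several exceptional subspaces is an idea of Guth \cite{guth2}. Heavy tubes are discarded in \cite{GIOW}, and weighted estimates in terms of the mass of tubes appear in \cite{CIW}. The parts that appear to be new are Lemma~\ref{deletion} and the resulting ascent in $m$.

\section{Reduction to a weighted \texorpdfstring{$L^2$}{L2} inequality} \label{reduction}

From now on $n \geq 4$ and $k = \lceil n/2 \rceil$, so that $2 \leq k \leq n-2$. For $0 < \alpha \leq n$, set
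\begin{equation} \label{kappa} \kappa = \min\left\{ \frac{n-\alpha}{k}, \ \frac{n+1-\alpha}{n+1} \right\}. \end{equation}

\begin{theorem} \label{L2theorem} Let $\mu$ be a finite Borel measure on $\R^{n+1}$ with $\mu(B(z,r)) \leq r^{\alpha}$ for all $z$ and all $r \geq 1$. Let $R \geq 1$, and suppose that $F \in L^2(\R^{n+1})$ has Fourier support in the $R^{-1}$-neighbourhood of $\{ (\xi, |\xi|) : 1/2 \leq |\xi| \leq 2 \}$. Then, for every $\epsilon>0$,
\[ \int |F|^2 \, d\mu \leq C_{\epsilon} R^{-\kappa + \epsilon} \|F\|_2^2. \]
\end{theorem}

\begin{corollary} \label{strichartz} Let $\nu$ be a finite Borel measure on $\R^n \times [-1,1]$ with $\nu(B(z,r)) \leq r^{\alpha}$ for all $z$ and all $r>0$. If $R \geq 1$ and $\widehat{f}$ is supported in $\{R/2 \leq |\xi| \leq 2R\}$, then
\[ \int \bigl|\wave f(x)\bigr|^2 \, d\nu(x,t) \leq C_{\epsilon} R^{n+1-\alpha-\kappa+\epsilon} \|f\|_2^2. \]
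\end{corollary}
\begin{proof} Take a Schwartz function $\psi$ with $|\psi| \geq 1$ on $[-1,1]$ and with $\widehat{\psi}$ supported in $[-1,1]$. Define $F$ by $F(Rx,Rt) = \psi(t) \wave f(x)$, so that $\|F\|_2^2 \sim R^{n+1} \|f\|_2^2$. Apply Theorem~\ref{L2theorem} to $F$, with $\mu$ equal to $R^{\alpha}$ times the pushforward of $\nu$ under $z \mapsto Rz$. \end{proof}

The next deduction is the standard linearisation argument, as in \cite{BBCR,HKL}.

\begin{proof}[Proof that Corollary~\ref{strichartz} implies \eqref{mainbound}] The right-hand side of \eqref{mainbound} lies in $(0,n)$. Let $\alpha \leq n$ be any larger number. By \eqref{kappa}, this means that
\begin{equation} \label{scondition} 2s > n+1-\alpha-\kappa. \end{equation}
Let $f \in H^s$ and put $M_j(x) = \sup_{|t| \leq 1} |\wave f_j(x)|$. Let $\sigma$ be a compactly supported measure on $\R^n$ with $\sigma(B(x,r)) \leq r^{\alpha}$ for all $x$ and $r$. For $j \geq 1$, choose a Borel function $t_j : \R^n \to [-1,1]$ at which at least half of the supremum $M_j$ is attained. The pushforward of $\sigma$ under $x \mapsto (x,t_j(x))$ satisfies the hypothesis of Corollary~\ref{strichartz}, so
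\[ \|M_j\|_{L^2(\sigma)}^2 \leq C_{\epsilon} 2^{j(n+1-\alpha-\kappa-2s+\epsilon)} \|f\|_{H^s}^2. \]
Since $M_0$ is bounded, \eqref{scondition} shows that the Borel set $\{ \sum_j M_j = \infty\}$ is null for every such $\sigma$. By Frostman's lemma \cite[Theorem~8.8]{mattila}, it has dimension at most $\alpha$. Off this set the series $\sum_j \wave f_j(x)$ converges uniformly for $|t| \leq 1$, so its sum is continuous in $t$. \end{proof}

\begin{proof}[Proof that Theorem~\ref{maintheorem} implies Theorem~\ref{DHLtheorem}] Only the upper bounds need to be compared. Put $y = 2s-1$. Since $k \leq n-2$, the bound \eqref{mainbound} gives $\mathcal{D}_n(s) \leq n-c$ whenever $(y,c)$ lies in the convex set
\[ \Omega = \left\{ (y,c) : c \leq \frac{(n-2)y}{n-3} \ \text{ and } \ c \leq \frac{(n+1)y+1}{n} \right\}. \]
Write the bound of Theorem~\ref{DHLtheorem} as $n-c(y)$. The graph of $c(y)$ is a polygonal line with five vertices, and it is enough to check that they lie in $\Omega$. The first three are
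\[ (0,0), \qquad \left( \frac{n-3}{3n-2}, \frac{n-2}{3n-2} \right), \qquad \left( \frac{n-2}{n-1}, 1 \right). \]
The origin is in $\Omega$. At the second vertex the first condition is an equality and the other reduces to $3n \geq 5$. At the third vertex they reduce to $(n-1)(n-3) \leq (n-2)^2$ and $n \geq 3$. The last two vertices lie on the line $2(n-1)c = 2ny+1$, at $c = \frac{n-2}{2} + \frac{1}{2(n-2)}$ and $c = \frac{n-1}{2}$. This line meets $\Omega$ in the segment $\frac{n-2}{4} \leq c \leq \frac{n-1}{2}$, which contains both. \end{proof}

\section{Preliminaries, and narrow decoupling} \label{preliminaries}

In Sections~\ref{preliminaries} and~\ref{weighted}, $K \geq 2$ and $N \geq 0$ are integers, and $R = K^{2N}$. The letter $C$ denotes constants depending only on $n$. Implicit constants may depend on $n$, $N$, and $\epsilon$, but never on $K$. Cubes are half-open and axis-parallel. For $m \geq 2$, define $p_m \in (2,\infty]$ by $\frac{1}{2} - \frac{1}{p_m} = \frac{1}{m}$.

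\begin{theorem}[Cone decoupling {\cite[Theorem~1.2]{BD}}] \label{decoupling} Let $m \geq 2$ and $0 < \delta < 1$. Let $\{e_j\} \subseteq S^{m-2}$ be a family with $O(1)$ members in any $\delta$-ball. Suppose that each $G_j$ is a Schwartz function on $\R^{m-1} \times \R$ with Fourier support in
\[ \left\{ (\zeta,z) : |\zeta| \sim 1, \ z = |\zeta| + O(\delta^2), \ \zeta/|\zeta| = e_j + O(\delta) \right\}. \]
Then $\bigl\| \sum_j G_j \bigr\|_{p_m}^2 \lesssim \delta^{-\epsilon} \sum_j \|G_j\|_{p_m}^2$ for every $\epsilon >0$.
\end{theorem}
When $m=2$ there are only $O(1)$ terms, and this is just the triangle inequality. The next theorem goes back to \cite{BCT,guth1,BG}, and is quoted in the form given in \cite[Theorem~1]{CV}.

\begin{theorem}[Multilinear Kakeya] \label{kakeya} Let $1 \leq m \leq n$. Let $\mathbb{T}$ be a finite family of $1$-neighbourhoods $T$ of lines in $\R^{n+1}$, with repetitions allowed and with unit directions $e(T)$. Then
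\[ \int_{\R^{n+1}} \Bigl( \sum_{T_0, \dotsc, T_m \in \mathbb{T}} \chi_{T_0} \dotsm \chi_{T_m} \, |e(T_0) \wedge \dotsb \wedge e(T_m)| \Bigr)^{1/m} \leq C (\# \mathbb{T})^{(m+1)/m}. \]
\end{theorem}

It is convenient to use coordinates $x = (x_0,x',x_n) \in \R \times \R^{n-1} \times \R$ in which the cone is generated by the vectors
\[ \omega(\xi) = (1,\xi,|\xi|^2), \qquad \xi \in \R^{n-1}. \]
For $\rho \in \{1,K,K^2, \dotsc\}$, partition $[0,1)^{n-1}$ into cubes $\theta = a + [0,\rho^{-1})^{n-1}$. These are the \emph{$\rho$-caps}, and $a$ is the \emph{corner} of $\theta$. The letter $\tau$ always denotes one of the $K^{n-1}$ many $K$-caps. Let
\[ \Gamma_R(\theta) = \left\{ t(1,\xi,|\xi|^2+h) : 1 \leq t \leq 2, \ \xi \in \theta, \ |h| \leq R^{-1} \right\}, \]
and let $\Gamma_R = \Gamma_R([0,1)^{n-1})$. For $a \in \R^{n-1}$ and $\rho>0$, the Lorentz rescaling
\[ L_{a,\rho}x = \left( \langle x, \omega(a) \rangle, \ \rho^{-1}(x' + 2x_n a), \ \rho^{-2} x_n \right) \]
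has determinant $\rho^{-(n+1)}$, and its transpose satisfies
\begin{equation} \label{transpose} L_{a,\rho}^{T}(1,\xi,|\xi|^2+h) = \left( 1, \ a + \xi/\rho, \ |a+\xi/\rho|^2 + h/\rho^2 \right). \end{equation}
Write $L_{\theta} = L_{a,\rho}$ if $\theta$ is the $\rho$-cap with corner $a$. By \eqref{transpose},
\begin{equation} \label{semigroup} L_{\tau}^T \Gamma_{R/K^2} = \Gamma_R(\tau), \qquad L_{\theta} L_{\tau} = L_{\theta'}, \end{equation}
where $\theta'$ is the $K\rho$-cap in $\tau$ obtained by adding the corner of $\tau$ to $K^{-1}\theta$.

For $r \in \{1,K,K^2,\dotsc\}$, an \emph{$(r,\rho)$-plank over $\theta$} is the preimage under $L_{\theta}$ of any cube of side $r$, where $\theta$ is a $\rho$-cap. The $(r,1)$-planks are thus the cubes of side $r$. The formula for $L_{a,\rho}$ shows that an $(r,\rho)$-plank over a cap with corner $a$
\begin{itemize}
\item[(P1)] lies within distance $Cr$ of a hyperplane with normal $\omega(a)$;
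\item[(P2)] lies within distance $Cr\rho$ of a segment of length $Cr\rho^2$ and direction $(|a|^2,-2a,1)$.
\end{itemize}
The vector in (P2) is the image of $\omega(a)$ under a fixed invertible linear map. Transversality of the normals therefore implies transversality of the long directions.

\begin{definition} A family of $K$-caps is \emph{$m$-narrow} if there is an $m$-dimensional subspace $V \subseteq \R^{n+1}$ such that each $\tau$ in the family contains a point $a_{\tau}$ with $\dist(\omega(a_{\tau}),V) \leq K^{-2}$. \end{definition}

The following lemma is known \cite{harris}; a proof is included for completeness.

\begin{lemma} \label{narrow} Let $2 \leq m \leq n+1$, and let $\tau$ range over an $m$-narrow family. If each $G_{\tau}$ is a Schwartz function with Fourier support within distance $K^{-2}$ of $\Gamma_{K^2}(\tau)$, then
\[ \Bigl\| \sum_{\tau} G_{\tau} \Bigr\|_{p_m}^2 \lesssim K^{\epsilon} \sum_{\tau} \|G_{\tau}\|_{p_m}^2. \]
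\end{lemma}
\begin{proof} Let $D$ be the diameter of $\{a_{\tau}\}$, attained by two of these points, $a$ and $a+Db$, where $|b|=1$. If $D \lesssim K^{-1}$ there are $O(1)$ caps, so it may be assumed that $\delta = (DK)^{-1}$ is smaller than any given dimensional constant. Change frequency variables by the inverse of $L_{a,1/D}^T$, which has norm $O(D^{-2})$, and put $b_{\tau} = (a_{\tau}-a)/D$. By \eqref{transpose}, the Fourier support of $G_{\tau}$ now consists of points
\[ \eta = t(1,\xi,|\xi|^2+h), \qquad t \sim 1, \quad |\xi - b_{\tau}| \lesssim \delta, \quad |h| \lesssim \delta^2. \]
Each $\delta$-ball contains $O(1)$ of the points $b_{\tau}$. The image of $V$, still called $V$, is within $O(\delta^2)$ of every $\omega(b_{\tau})$, so it contains a vector $v = \omega(0) + \omega(b) + O(\delta^2)$.

The quadratic form $q(\eta) = \eta_0 \eta_n - |\eta'|^2$ has signature $(1,n)$, and its bilinear form satisfies $q(\omega(\xi), \omega(\widetilde{\xi}\,)) = |\xi - \widetilde{\xi}\,|^2/2$. Hence $q(v) \sim 1$, and $q(\eta,v) \sim 1$ for all $\eta$ as above. Complete $v/\sqrt{q(v)}$ to a $q$-orthonormal basis of $V$, and then of $\R^{n+1}$. This gives coordinates $(\zeta,w,z) \in \R^{m-1} \times \R^{n+1-m} \times \R$ with
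\[ q = z^2 - |\zeta|^2 - |w|^2, \qquad V = \{w=0\}, \qquad z = q(\eta,v)/\sqrt{q(v)}. \]
Since $|v| \lesssim 1$ and $q(v) \sim 1$, the basis ranges over a compact set of bases, so this change of coordinates and its inverse are uniformly bounded.

On the Fourier support of $G_{\tau}$, it follows that $z \sim 1$, $|w| \lesssim \delta$, and $|q| \lesssim \delta^2$. Therefore $z = |\zeta| + O(\delta^2)$. The new coordinates of $\omega(b_{\tau})$ are proportional to $(e_{\tau},0,1) + O(\delta)$ for some $e_{\tau} \in S^{m-2}$. Thus $\zeta/|\zeta| = e_{\tau} + O(\delta)$ on this support, and each $\delta$-ball contains $O(1)$ of the $e_{\tau}$. Now fix the physical variable dual to $w$, apply Theorem~\ref{decoupling} in the other $m$ variables, and integrate using Minkowski's inequality. \end{proof}

\section{Deleting heavy planks, and the weighted inequality} \label{weighted}

Define
\[ \beta_k = 1, \qquad \beta_m = \frac{n+1-m}{m} \quad \text{for } k < m \leq n+1. \]

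\begin{definition} Let $k \leq m \leq n+1$. A finite Borel measure $\mu$ on $\R^{n+1}$ is \emph{$(m,R)$-regular} if
\[ \mu(P) \leq r^{\alpha} \rho^{\alpha + \beta_m} \]
for every $(r,\rho)$-plank $P$ with $r\rho^2 \leq R$. It is \emph{$(m,R)$-regular over $\tau$} if this holds for those planks which lie over caps contained in $\tau$. \end{definition}

Both properties are invariant under translation. The main geometric fact is that regularity improves outside a narrow set of directions.

\begin{lemma} \label{deletion} Let $k \leq m \leq n$, and let $\mu$ be $(m,R)$-regular. There are Borel sets $X_{\tau} \subseteq \R^{n+1}$, one for each $K$-cap $\tau$, such that
\begin{itemize}
\item[(a)] $\mu|_{X_{\tau}}$ is $O(K^C)$ times a measure which is $(m+1,R)$-regular over $\tau$;
\item[(b)] for each $x$, the family $\{ \tau : x \notin X_{\tau} \}$ is a union of at most $(2N+1)^2$ families that are $m$-narrow.
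\end{itemize}
\end{lemma}
\begin{proof} There are at most $(2N+1)^2$ pairs $(r,\rho)$ with $\rho \geq K$ and $r\rho^2 \leq R$. It suffices to treat one pair, with a single narrow family in (b), and then to intersect the resulting sets. Fix such a pair; below, ``plank'' means $(r,\rho)$-plank. Tile $\R^{n+1}$ by cubes $B$ of side $r\rho^2$. A plank meets $O(1)$ of them, so the sets $X_{\tau}$ can be constructed separately inside each $B$. The only hypothesis on $\mu$ that will be used is the bound for cubes of sides $r$, $r\rho$, and $r\rho^2$.

\smallskip
\emph{Step 1: few planks cannot cover much mass transversely.} Call $m+1$ planks \emph{transverse} if the corners of their caps satisfy $|\omega(a_0) \wedge \dotsb \wedge \omega(a_m)| \geq K^{-2n}$. For a finite family $\mathcal{P}$ of planks, let $Z = Z(\mathcal{P})$ be the set of points of $B$ that lie in $m+1$ transverse planks from $\mathcal{P}$. The claim is that
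\begin{equation} \label{count} \mu(Z(\mathcal{P})) \leq K^{C} r^{\alpha} \rho^{\alpha + \beta_{m+1}} \, \# \mathcal{P}. \end{equation}

Tile $B$ by cubes $S$ of side $r\rho$, and let $T(S)$ be the number of transverse $(m+1)$-tuples from $\mathcal{P}$ all of whose members meet $S$. By (P1), the intersection of a transverse tuple lies within distance $K^C r$ of an $(n-m)$-dimensional plane. Its part in $S$ is therefore covered by $K^C \rho^{n-m}$ cubes of side $r$. Since also $\mu(S) \leq (r\rho)^{\alpha}$,
\[ \mu(Z \cap S) \leq K^C r^{\alpha} \min\left\{ T(S) \rho^{n-m}, \rho^{\alpha} \right\} \leq K^C r^{\alpha} \left( T(S) \rho^{n-m + (m-1)\alpha} \right)^{1/m}. \]
By (P2), each plank can be enlarged to a tube of radius $Cr\rho$ which contains every $S$ that the plank meets. Theorem~\ref{kakeya}, rescaled, then gives
\[ \sum_S T(S)^{1/m} \leq K^C (\# \mathcal{P})^{(m+1)/m}. \]
Summing over $S$ yields
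\[ \mu(Z)^m \leq K^C r^{m\alpha} \rho^{n-m+(m-1)\alpha} (\# \mathcal{P})^{m+1}. \]
Multiply this by $\mu(Z) \leq \mu(B) \leq r^{\alpha} \rho^{2\alpha}$ and take the $(m+1)$-th root. Since $\beta_{m+1} = \frac{n-m}{m+1}$, the result is \eqref{count}.

\smallskip
\emph{Step 2: greedy deletion.} With $C$ as in \eqref{count}, set $\lambda = 2K^{n-1+C} r^{\alpha} \rho^{\alpha+\beta_{m+1}}$. Define sets $B = Y_0 \supseteq Y_1 \supseteq \dotsb$ as follows. Given $Y_i$ and a cap $\tau$, start from $Y_i$, and repeatedly delete any plank over a cap in $\tau$ which meets the remaining set in mass greater than $\lambda$. This stops after at most $\mu(Y_i)/\lambda$ deletions. It leaves a set $Y_{i,\tau} \subseteq Y_i$ with
\[ \mu(Y_{i,\tau} \cap P) \leq \lambda \quad \text{for every plank $P$ over a cap in $\tau$}. \]
Do this for each $\tau$, always starting afresh from $Y_i$. Let $\mathcal{P}_i$ be the family of all the deleted planks, and let $Y_{i+1} = Y_i \cap Z(\mathcal{P}_i)$. Since $\# \mathcal{P}_i \leq K^{n-1} \mu(Y_i)/\lambda$, the bound \eqref{count} gives $\mu(Y_{i+1}) \leq \mu(Y_i)/2$. Hence $\mu(Y_I) \leq 1 \leq \lambda$ for some $I \lesssim \log R \lesssim K$. Define
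\[ X_{\tau} \cap B = Y_I \cup \bigcup_{i < I} Y_{i,\tau}. \]
This set has mass at most $(I+1)\lambda$ in any plank over a cap in $\tau$, which proves (a).

For (b), let $x \in B$. If $x \in Y_I$ the family in question is empty, so suppose that $x \in Y_i \setminus Y_{i+1}$ with $i<I$. Whenever $x \notin X_{\tau}$, the point $x$ lies in a plank of $\mathcal{P}_i$ over a cap in $\tau$; let $a_{\tau} \in \tau$ be the corner of that cap. No $m+1$ of these planks are transverse, because $x \notin Z(\mathcal{P}_i)$. Select vectors $\omega(a_{\tau})$ one by one for as long as possible, each at distance greater than $K^{-2}$ from the span of those already selected. The first has length at least $1$, so $m+1$ selected vectors would come from transverse planks. At most $m$ are therefore selected, and all the $\omega(a_{\tau})$ are within $K^{-2}$ of their span. \end{proof}

Let $Q$ range over the grid of cubes $x_Q + [0,K^2)^{n+1}$, where $x_Q \in K^2\mathbb{Z}^{n+1}$. The quantity to be estimated by induction is
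\[ \mathcal{E}_m(F,\mu) = \sum_Q \mu(Q)^{2/m} \|F\|_{L^{p_m}(Q)}^2. \]
Fix a Schwartz function $\phi$ with $|\phi| \geq 1$ on $[0,1]^{n+1}$ and with $\widehat{\phi}$ supported in the unit ball, and let $\phi_Q(x) = \phi(K^{-2}(x-x_Q))$. By the decay of $\phi$ and Cauchy--Schwarz,
\begin{equation} \label{tails} \sum_Q \mu(Q)^{2/m} \|\phi_Q F\|_{p_m}^2 \lesssim \sup_{v \in \R^{n+1}} \mathcal{E}_m(F(\cdot + v), \mu). \end{equation}
If $\widehat{F}$ is supported in $\Gamma_1$, Bernstein's inequality gives
\begin{equation} \label{bernstein} \|\phi_Q F\|_{p} \lesssim \|\phi_Q F\|_{\widetilde{p}}, \qquad 2 \leq \widetilde{p} \leq p \leq \infty. \end{equation}

\begin{proposition} \label{induction} There is a constant $C_0 = C_0(n)$ with the following property. Let $k \leq m \leq n+1$ and $R = K^{2N}$. If $\mu$ is $(m,R)$-regular and $F \in L^2$ has Fourier support in $\Gamma_R$, then for every $\epsilon>0$,
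\[ \mathcal{E}_m(F,\mu) \lesssim K^{C_0(n+2-m)+\epsilon} R^{-\kappa} \|F\|_2^2. \]
\end{proposition}

The point is that the exponent of $K$ does not depend on $N$.

\begin{proof}[Proof that Proposition~\ref{induction} implies Theorem~\ref{L2theorem}] Write $R_0$ for the scale in Theorem~\ref{L2theorem}. For bounded $R_0$ the result follows from Bernstein's inequality, so assume that $R_0$ is large. After a rotation and a dilation, the map
\[ (\xi_1, \dotsc, \xi_{n+1}) \mapsto (\xi_{n+1} + \xi_n, \xi_1, \dotsc, \xi_{n-1}, \xi_{n+1} - \xi_n) \]
carries the light cone near any given nonzero point onto the cone $\{t\omega(\xi)\}$ near $\frac{3}{2} \omega(\frac{1}{2}, \dotsc, \frac{1}{2})$. By splitting $\widehat{F}$ into $O(1)$ pieces and changing variables, it may therefore be assumed that $\widehat{F}$ is supported in $\Gamma_{cR_0}$, with $c = c(n)>0$. This affects the hypothesis on $\mu$ only by a constant.

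Fix a large $N$, and let $K = \lfloor (cR_0)^{1/(2N)} \rfloor$. Then $R = K^{2N} \sim R_0$ and $\Gamma_{cR_0} \subseteq \Gamma_R$. By (P2), an $(r,\rho)$-plank is covered by $O(\rho)$ balls of radius $r\rho$. Since $\beta_k=1$, the measure $\mu$ is $O(1)$ times a $(k,R)$-regular measure. Using $\mu(Q) \lesssim K^{2n}$, then \eqref{bernstein}, \eqref{tails}, and Proposition~\ref{induction},
\[ \int |F|^2 \, d\mu \leq \sum_Q \mu(Q) \|\phi_Q F\|_{\infty}^2 \lesssim K^{2n} \sum_Q \mu(Q)^{2/k} \|\phi_Q F\|_{p_k}^2 \lesssim K^C R_0^{-\kappa} \|F\|_2^2. \]
Finally, $K^C \lesssim R_0^{\epsilon}$ if $N$ was chosen large enough in terms of $n$ and $\epsilon$. \end{proof}

\begin{proof}[Proof of Proposition~\ref{induction}] The only property of $\kappa$ that is needed is
\begin{equation} \label{numerology} n+1-\alpha \geq m\kappa + \beta_m, \qquad k \leq m \leq n+1. \end{equation}
For $m=k$ and $m=n+1$ this holds by \eqref{kappa}. For $k<m \leq n$, a convex combination of those two cases gives $n+1-\alpha \geq m\kappa + \frac{n+1-m}{n+1-k}$, which is enough because $n+1-k \leq k+1 \leq m$.

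The proof is by induction on $N$, for all $m$ and $\epsilon$ at once. If $N=0$, then $\mu(Q) \leq K^{2(n+1)}$, and \eqref{bernstein} gives
\[ \mathcal{E}_m(F,\mu) \lesssim K^{2(n+1)} \sum_Q \|\phi_Q F\|_2^2 \lesssim K^{2(n+1)} \|F\|_2^2. \]
Now let $N \geq 1$, and assume the proposition at scale $R/K^2$. Write $F = \sum_{\tau} F_{\tau}$, where $\widehat{F_{\tau}}$ is the restriction of $\widehat{F}$ to $\Gamma_R(\tau)$. Then $\sum_{\tau} \|F_{\tau}\|_2^2 = \|F\|_2^2$.

\smallskip
\emph{Step 1: a single cap.} The claim is that if $k \leq l \leq n+1$ and $\nu$ is $(l,R)$-regular over $\tau$, then
\begin{equation} \label{onecap} \sum_Q \nu(Q)^{2/l} \|\phi_Q F_{\tau}\|_{p_l}^2 \lesssim K^{C_0(n+2-l)+\epsilon} R^{-\kappa} \|F_{\tau}\|_2^2. \end{equation}
By \eqref{tails} and translation invariance, it suffices to prove this bound for $\mathcal{E}_l(F_{\tau},\nu)$. Write $F_{\tau} = G \circ L_{\tau}$, and let $\widetilde{\nu}$ be the pushforward of $\nu$ under $L_{\tau}$. By \eqref{semigroup}, $\widehat{G}$ is supported in $\Gamma_{R/K^2}$, and the preimage under $L_{\tau}$ of an $(r,\rho)$-plank is an $(r,K\rho)$-plank over a cap in $\tau$. Hence $K^{-\alpha-\beta_l} \widetilde{\nu}$ is $(l,R/K^2)$-regular.

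Assign each $Q$ to a cube $S$ of the same grid which meets $L_{\tau}Q$, and denote this by $Q \to S$. Since $\|L_{\tau}\| \lesssim 1$, the set $L_{\tau}Q$ is contained in a union $S^*$ of $O(1)$ grid cubes around $S$. H\"older's inequality, with $\frac{2}{l} + \frac{2}{p_l} = 1$, and a change of variables give
\[ \sum_{Q \to S} \nu(Q)^{2/l} \|F_{\tau}\|_{L^{p_l}(Q)}^2 \leq K^{2(n+1)/p_l} \, \widetilde{\nu}(S^*)^{2/l} \|G\|_{L^{p_l}(S^*)}^2. \]
The sum over $S$ of $\widetilde{\nu}(S^*)^{2/l} \|G\|_{L^{p_l}(S^*)}^2$ is controlled by $O(1)$ terms $\mathcal{E}_l(G',\nu')$, in which $G'$ and $\nu'$ are translates of $G$ and $\widetilde{\nu}$. The induction hypothesis applies to each of them. Since $\|G\|_2^2 = K^{-(n+1)} \|F_{\tau}\|_2^2$, this yields
\[ \mathcal{E}_l(F_{\tau},\nu) \lesssim K^{-2(n+1-\alpha-\beta_l)/l} \, K^{C_0(n+2-l)+\epsilon} (R/K^2)^{-\kappa} \|F_{\tau}\|_2^2. \]
The first factor is at most $K^{-2\kappa}$ by \eqref{numerology}, and \eqref{onecap} follows.

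\smallskip
\emph{Step 2: summing the caps.} Suppose first that $m \leq n$. Take the sets $X_{\tau}$ from Lemma~\ref{deletion}, and let $\mu_{\tau} = \mu|_{X_{\tau}}$. Fix $Q$ with $\mu(Q)>0$. Call $\tau$ \emph{good} for $Q$ if $\mu_{\tau}(Q) \geq K^{1-n} \mu(Q)$, and \emph{bad} otherwise. There are at most $K^{n-1}$ bad caps, so their sets $X_{\tau}$ do not cover $Q$. Applying Lemma~\ref{deletion}(b) at an uncovered point shows that the bad caps split into $O(1)$ families that are $m$-narrow. Use Lemma~\ref{narrow}, with $G_{\tau} = \phi_Q F_{\tau}$, on each of these families. Use the triangle inequality and \eqref{bernstein} on the good caps. This gives
\[ \|F\|_{L^{p_m}(Q)}^2 \lesssim K^{\epsilon} \sum_{\tau \text{ bad}} \|\phi_Q F_{\tau}\|_{p_m}^2 + K^{n-1} \sum_{\tau \text{ good}} \|\phi_Q F_{\tau}\|_{p_{m+1}}^2. \]
Since $\mu(Q) \leq K^{2\alpha}$, each good cap satisfies $\mu(Q)^{2/m} \leq K^C \mu_{\tau}(Q)^{2/(m+1)}$. Multiplying by $\mu(Q)^{2/m}$ and summing over $Q$ therefore gives
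\begin{multline} \label{split} \mathcal{E}_m(F,\mu) \lesssim K^{\epsilon} \sum_{\tau} \sum_Q \mu(Q)^{2/m} \|\phi_Q F_{\tau}\|_{p_m}^2 \\ + K^C \sum_{\tau} \sum_Q \mu_{\tau}(Q)^{2/(m+1)} \|\phi_Q F_{\tau}\|_{p_{m+1}}^2. \end{multline}
If $m=n+1$, the family of all caps is $m$-narrow, and \eqref{split} holds without its second term.

Apply \eqref{onecap} with $l=m$ to the first term. By Lemma~\ref{deletion}(a), it applies with $l=m+1$ to the second term, at the cost of another factor $K^C$. Summing over $\tau$,
\[ \mathcal{E}_m(F,\mu) \lesssim \left( K^{2\epsilon} + K^{C-C_0+\epsilon} \right) K^{C_0(n+2-m)} R^{-\kappa} \|F\|_2^2. \]
Here $C$ depends only on $n$, and not on $C_0$. Since $\epsilon$ is arbitrary, the choice $C_0 = \max\{C, 2(n+1)\}$ closes the induction. \end{proof}

\section{The lower bound} \label{lower}

For $n=4$ and $1/2 < s \leq 2/3$, the right-hand side of \eqref{mainbound} equals $6-4s$. The next proposition therefore completes the proof of Theorem~\ref{maintheorem}. This lower bound is recorded in \cite{BBCR,HKL}, where parallel Knapp examples are used to disprove the corresponding maximal inequality (see \cite[Appendix~A]{HKL}). Here such examples are summed over scales to exhibit a divergence set directly.

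\begin{proposition} If $1/2 < s < (n+1)/4$, then $\mathcal{D}_n(s) \geq n+2-4s$. \end{proposition}
\begin{proof} Let $0 < b < n+1-4s$, so that $b<n-1$. Let $E \subseteq \R^{n-1}$ be a self-similar Cantor set of dimension $b$, whose $\delta$-neighbourhood has measure $O(\delta^{n-1-b})$ for $\delta \leq 1$. It suffices to find $f \in H^s$ whose divergence set contains $\R \times E$.

Write $x = (x_1,x') \in \R \times \R^{n-1}$. Fix a smooth function $\varphi$, compactly supported in $(1,2) \times B(0,1)$, with $\int \varphi(\zeta_1,0) \, d\zeta_1 = 1$. Enumerate the rationals as $c_1, c_2, \dotsc$. For $\lambda = \lambda_j \geq j$ to be chosen, let $E_j$ be the $j/\lambda$-neighbourhood of $E$, and define $g_j$ by
\[ \widehat{g_j}(\xi) = \lambda^{-2} e^{-2\pi i c_j \xi_1} \varphi(\xi_1/\lambda^2, \xi'/\lambda) \, \widehat{\chi_{E_j}}(\xi'). \]
Then $\|g_j\|_{H^s}^2 \lesssim \lambda^{4s-2} (j/\lambda)^{n-1-b}$, which tends to zero as $\lambda \to \infty$. By a change of variables,
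\[ u_j(x,t) := \wave g_j(x) = \lambda^{n-1} \int_{E_j} h_{\lambda,t}\left( \lambda^2(x_1+t-c_j), \lambda(x'-y) \right) dy, \]
where $h_{\lambda,t}$ is the inverse Fourier transform of
\[ \varphi(\zeta) \exp\left( \frac{2\pi i t|\zeta'|^2}{\zeta_1 + (\zeta_1^2 + |\zeta'|^2/\lambda^2)^{1/2}} \right). \]
The functions $h_{\lambda,t}$ form a bounded subset of Schwartz space for $\lambda \geq 1$ and $|t| \leq 1$, and $\int h_{\lambda,t}(0,y) \, dy = 1$. Hence there is a constant $B$, independent of $j$ and $\lambda_j$, such that for $|t| \leq 1$,
\begin{align*} |u_j(x,t)| &\leq B\left( 1 + \lambda_j^2 |x_1+t-c_j| \right)^{-1} && \text{for all } x, \\
|u_j(x,t) - 1| &\leq B/j && \text{if } x' \in E \text{ and } x_1+t = c_j. \end{align*}

Let $A = 1+4B$. Choose the $\lambda_j$ successively, with $\lambda_j \geq 10\lambda_{j-1}$, so large that
\[ A^j \|g_j\|_{H^s} \leq 2^{-j}, \qquad BA^j \lambda_j^{-2} |c_i-c_j|^{-1} \leq 2^{-j} \quad \text{for all } i<j. \]
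Then $f = \sum_j A^j g_j$ is in $H^s$. The frequency supports are well separated, so the partial sums of $\sum_j A^j u_j$ form a subsequence of the Littlewood--Paley partial sums of $\wave f$. If $x \in \R \times E$ and $t = c_j - x_1 \in (0,1)$, then
\[ \Bigl| \sum_i A^i u_i(x,t) \Bigr| \geq A^j \Bigl( 1 - \frac{B}{j} \Bigr) - B\sum_{i<j} A^i - \sum_{i>j} 2^{-i} \geq A^j \Bigl( \frac{3}{4} - \frac{B}{j} \Bigr) - 1. \]
Along a subsequence for which $c_j$ decreases to $x_1$, these times tend to zero and the right-hand side tends to infinity. Thus $x$ is in the divergence set of $f$. \end{proof}

\end{document}
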